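\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cob}{\mathbf{Cob}_2}
\newcommand{\Ham}{\mathbf{Ham}}
\newcommand{\SHam}{\mathbf{SHam}}
\newcommand{\MT}{\mathbf{MT}}
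\newcommand{\too}{\longrightarrow}
\newcommand{\sll}{\mathbin{/\mkern-5mu/}}

\title{The classification of Hamiltonian 2D TQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify two-dimensional topological quantum field theories with values in Hamiltonian spaces. When the circle is sent to a compact Lie group $G$, we show that every such theory arises from a splitting $G = A \rtimes H$ with $A$ abelian, and we describe it explicitly. The spaces are not assumed to be smooth or connected, nor their moment maps to be proper. In particular, the Lax--Kirchhoff theory of Maiza and Mayrand is the only one when $G$ is connected and semisimple. For a connected complex semisimple group, we show that every theory in the Moore--Tachikawa category whose generators are normal affine varieties is the product of a complex Lax--Kirchhoff theory and a Ginzburg--Kazhdan theory. For a simple group, the sewing axioms therefore force the cap to be either a point or the product of $G$ with a Kostant slice, and the cap determines the whole theory. This answers a uniqueness question of Moore and Tachikawa for normal affine varieties.
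\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $G'$ be Lie groups. A Hamiltonian $G \times G'$-space can be regarded as a morphism from $G$ to $G'$, with symplectic reduction as composition and $T^*G$ as the identity. A \emph{Hamiltonian TQFT} is a symmetric monoidal functor from the category $\Cob$ of oriented two-dimensional cobordisms to a category of this kind. It sends the circle to a group $G$, the cap to a Hamiltonian $G$-space $U$, and the pair of pants to a Hamiltonian $G^3$-space $P$. The simplest of its sewing axioms reads
\[
(U \times P) \sll G \cong T^*G.
\]

Two families of such theories are known for semisimple groups. The first was predicted by Moore and Tachikawa \cite{MT} from the Higgs branches of theories of class $S$. Here $G$ is complex and the cap is $G \times \cS$, where $\cS$ is a Kostant slice. Ginzburg and Kazhdan \cite{GK} constructed a theory $\W_G$ with this cap and with values in affine schemes; see also \cite{Bie,CM22,CM24}. Braverman, Finkelberg and Nakajima \cite{BFN} gave a construction through the affine Grassmannian and proved finite generation in type $A$. The second family is the \emph{Lax--Kirchhoff theory} $\M_G$ of Maiza and Mayrand \cite{MM}, which is built from the Lax equation on quivers. Here $G$ is compact, the cap is a point, and the pair of pants is $T^*(G^3/G)$. It also has a complex version \cite{Mai}.

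These constructions do not say how much choice there is. Moore and Tachikawa ask whether the pair of pants is unique once their cap is prescribed \cite[\S3.3]{MT}. Comparing the two families raises further questions: which caps can occur at all, and does a compact group carry a theory resembling $\W_G$? We answer these questions by classifying the theories in both settings.

The Lax--Kirchhoff theory takes values in a category $\Ham$ whose morphisms are formal composites of Hamiltonian manifolds of compact Lie groups. Carrying out all the reductions, whether singular or not, gives a functor from $\Ham$ to a category $\SHam$ of singular Hamiltonian spaces (see \S\ref{sec:cat}). It is there that we compare theories.

\begin{Thm}\label{thm:A}
Let $G$ be a compact Lie group. Let $A \subset G$ be a closed abelian normal subgroup, let $H$ and $H'$ be closed complements of $A$, and let $c \in (\g/\fa)^*$ be fixed by $G$. Then there is a TQFT $\cZ_{A,H,H',c} : \Cob \to \Ham$ sending the circle to $G$, the cap to $T^*(G/H)$, the cup to $T^*(G/H')$ with its moment map translated by $c$, and the pair of pants to
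\[
T^*(G^3/\Pi_2), \qquad \Pi_2 = \{(a_1h, a_2h, a_1a_2h) : a_1, a_2 \in A,\ h \in H\}.
\]
Conversely, every TQFT $\Cob \to \SHam$ sending the circle to $G$ is isomorphic to one of these.
\end{Thm}

When $A$ is trivial and $c = 0$, this is the Lax--Kirchhoff theory. When $G = A$ is a torus, it is the real form of the Moore--Tachikawa theory. A connected semisimple group leaves no room for any parameter.

\begin{Thm}\label{thm:B}
Let $G$ be a compact connected semisimple Lie group. Then the Lax--Kirchhoff theory is the only TQFT $\Cob \to \SHam$ sending the circle to $G$.
\end{Thm}

The unit axiom determines $P$ only near the locus where it meets the cap. The main step is to spread this information over all of $P$. We use associativity to write any moment value as a sum of many small ones, which yields a component with a proper moment map. We then use Brouwer's fixed point theorem to show that there is no other component.

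We next turn to complex groups and to the Moore--Tachikawa category $\MT$, which we enlarge to contain all affine Poisson schemes with the appropriate actions. We call a TQFT \emph{geometric} if it sends the cap, the cup and the two pairs of pants to normal varieties.

\begin{Thm}\label{thm:C}
Let $G$ be a connected complex semisimple group and let $\cZ : \Cob \to \MT$ be a geometric TQFT sending the circle to $G$. Then there is a decomposition $G = N \times H$ such that
\[
\cZ = \W_N \times \M_H.
\]
In particular, if $G$ is simple, then $\cZ$ is either the Ginzburg--Kazhdan theory or the complex Lax--Kirchhoff theory.
\end{Thm}

Thus the Kostant slice, which enters \cite{MT} as physical input, is a consequence of the sewing axioms. So is the relation between the three moment maps conjectured in \cite[\S4.3]{MT}. Moreover, any solution of the Moore--Tachikawa conjecture by normal affine varieties is the one of Ginzburg and Kazhdan. Theorem \ref{thm:C} is a uniqueness statement, and it neither uses nor proves finite generation for $\W_N$. Its proof extracts from the unit axiom a retraction of a maximal torus whose kernel is stable under the Weyl group. This produces the factor $N$ and forces the cap to meet the regular nilpotent orbit of $\n$. We then identify $P$ on an open set by Luna's slice theorem, and rule out divisors in the complement by a Poisson-geometric argument.

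The closest earlier uniqueness result is due to Arakawa \cite{Ara}, who showed that the genus zero chiral algebras of class $S$ are determined by the sewing axioms once the cap is prescribed. The idea of recovering a space from its Kostant reduction goes back to \cite{GK}. That a unit gives rise to a source map, as in a groupoid, is familiar from Zakrzewski's work \cite{Zak} and from the study of Frobenius objects in spans \cite{CKM}. Theories attached to abelian symplectic groupoids appear in \cite{CM24}. Finally, Cazassus \cite{Caz} built a real theory for $\mathrm{SU}(2)$ from flat connections. Its gluing law holds only away from subsets of codimension three, in agreement with Theorem \ref{thm:B}.

\subsection*{Organization}
Section \ref{sec:cat} defines the target categories, and Section \ref{sec:models} describes the theories that occur in the classification. We determine the cap and the pair of pants for compact groups in Section \ref{sec:compact}, and for complex groups in Section \ref{sec:complex}. These two sections are independent. The remaining generators are treated in Section \ref{sec:tqft}, which completes the proofs.

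\section{The categories of Hamiltonian spaces}\label{sec:cat}

We begin by fixing the target categories and spelling out the unit axiom. Throughout, the coadjoint action is written $gx$, stabilizers are written $G_x$, and $\sim$ denotes conjugacy.

In each category below, a morphism $X : G \to G'$ is an isomorphism class of Hamiltonian $G \times G'$-spaces, whose moment map we write as $(-\mu^-, \mu^+)$. Its composite with $X' : G' \to G''$ is a quotient by $G'$ of
\begin{equation}\label{eq:level}
\{(x, x') \in X \times X' : \mu^+(x) = \mu^-(x')\}.
\end{equation}
The monoidal structure is the cartesian product. The identity is $T^*G = G \times \g^*$, where
\[
(g_1, g_2) \cdot (g, x) = (g_2gg_1^{-1}, g_1x), \qquad \mu^-(g, x) = x, \qquad \mu^+(g, x) = gx.
\]

\begin{Def}
Let $K$ be a compact Lie group. A \defn{singular Hamiltonian $K$-space} consists of a locally compact metrizable $K$-space $X$, a continuous equivariant map $\mu : X \to \mathfrak{k}^*$, and an invariant open subset of \defn{smooth points} which is a Hamiltonian $K$-manifold with moment map $\mu$. Isomorphisms are equivariant homeomorphisms that preserve $\mu$ and restrict to symplectomorphisms of the smooth loci.

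The category $\SHam$ has compact Lie groups as objects and these spaces as morphisms. The composite is the topological quotient of \eqref{eq:level}. Its smooth points are the classes of pairs of smooth points with trivial stabilizer in $G'$, and they carry the reduced symplectic form.
\end{Def}

Composition is associative by reduction in stages. The category $\Ham$ of \cite[\S7]{MM} is the Wehrheim--Woodward completion \cite{WW} of the partial category of Hamiltonian manifolds. Its morphisms are sequences of manifolds, in which adjacent terms may be composed when the middle group acts freely. Composing each sequence in $\SHam$ defines a symmetric monoidal functor $\Ham \to \SHam$ which is injective on isomorphism classes of manifolds. Hence Theorem \ref{thm:A} applies to every TQFT in $\Ham$. If the cap, cup and pair of pants of that TQFT are manifolds, then the resulting isomorphism already holds in $\Ham$.

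\begin{Def}
The category $\MT$ has connected complex semisimple groups as objects. A morphism $G \to G'$ is an affine Poisson scheme with an algebraic Hamiltonian $G \times G'$-action and a commuting $\C^*$-action, for which $\mu^\pm$ have weight $2$ and the bracket has weight $-2$. The composite is the spectrum of the ring of $G'$-invariant functions on the scheme \eqref{eq:level}. A \defn{variety} is a reduced irreducible scheme of finite type.
\end{Def}

A TQFT is the same as a commutative Frobenius object \cite[Theorem 3.6.19]{Kock}. It is thus given by a pair of pants $P : G \times G \to G$, a cap $U : 1 \to G$ and a cup $\varepsilon : G \to 1$, such that $P$ is an associative and commutative product with unit $U$ and the pairing $\varepsilon \circ P$ is non-degenerate.

Let $P$ be a commutative product with unit $U$ in $\SHam$ or $\MT$. We write $(\mu_1, \mu_2)$ for $\mu^-$ on $P$, $\mu_3$ for $\mu^+$ on $P$, and $\nu$ for $\mu^+$ on $U$. For a subgroup $H \subset G$, we denote by $H_i$ its copy in the $i$th factor of $G^3$. Commutativity provides an automorphism $\sigma$ of $P$ that exchanges the actions of $G_1$ and $G_2$ and the maps $\mu_1$ and $\mu_2$. The group $G^3$ acts on
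\begin{align*}
Z &\coloneqq \{(u, p) \in U \times P : \nu(u) = \mu_1(p)\},\\
Y &\coloneqq \{(u_1, u_2, p) \in U \times U \times P : \nu(u_1) = \mu_1(p),\ \nu(u_2) = \mu_2(p)\}.
\end{align*}
The unit axiom provides a $G_2 \times G_3$-equivariant map
\[
q : Z \too T^*G
\]
which is the quotient by $G_1$. If $q(u, p) = (g, x)$, then $\mu_2(p) = x$ and $\mu_3(p) = gx$.

\begin{Lem}\label{lem:conj}
Let $p \in P$ and $u \in U$ satisfy $\mu_2(p) = \nu(u)$. Then there exists $k \in G$ such that $\mu_3(p) = k\mu_1(p)$, and such that $g_3 = kg_1k^{-1}$ whenever $(g_1, g_2, g_3)$ fixes $p$ and $g_2$ fixes $u$. The same holds with the indices $1$ and $2$ exchanged.
\end{Lem}

\begin{proof}
Write $q(u, \sigma p) = (k, \mu_1(p))$, and note that $(g_1, g_3)$ fixes this point. For the last statement, use $q(u, p)$.
\end{proof}

\section{The model theories}\label{sec:models}

We now describe the theories that appear in Theorems \ref{thm:A} and \ref{thm:C}.

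\subsection{Compact groups}

For a closed subgroup $\Gamma \subset G \times G'$, let $\T(\Gamma) : G \to G'$ be the cotangent bundle of $(G \times G')/\Gamma$. Let $\Gamma' \subset G' \times G''$ be another such subgroup. Suppose that $G'$ is the product of the images of $\Gamma$ and $\Gamma'$, and that $\Gamma \times_{G'} \Gamma'$ injects into $G \times G''$. Then $G \times G' \times G''$ acts transitively on the product of the two homogeneous spaces and $G'$ acts freely. Hence
\begin{equation}\label{eq:comp}
\T(\Gamma') \circ \T(\Gamma) = \T(\Gamma \times_{G'} \Gamma')
\end{equation}
in $\Ham$. For a $G$-fixed element $x_0 \in \g^*$, let $\theta_{x_0} : G \to G$ be $T^*G$ with $\mu^+$ translated by $x_0$. This morphism is invertible. Conjugating a TQFT by it gives an isomorphic TQFT in which all the maps $\mu^\pm$ are translated by $x_0$.

Let $G = A \rtimes H$ with $A$ abelian. The identity component $H^0$ acts trivially on the discrete character group of $A$, so it commutes with $A$. It follows that $A$ acts trivially on $\g$ and that the decomposition $\g^* = \fa^* \oplus \h^*$ is $G$-stable. We write its elements as $x = (x^A, x^H)$. For $n \ge 0$, set
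\[
\Pi_n \coloneqq \{(a_1h, \ldots, a_nh, a_1 \cdots a_nh) : a_i \in A,\ h \in H\} \subset G^n \times G.
\]
The points of $\T(\Pi_2)$ are the classes $[g_1, g_2, g_3; \alpha, \eta_1, \eta_2]$ modulo $\Pi_2$, where $g_i \in G$, $\alpha \in \fa^*$ and $\eta_i \in \h^*$. In these terms,
\begin{equation}\label{eq:model}
\mu_1 = g_1(\alpha, \eta_1), \qquad \mu_2 = g_2(\alpha, \eta_2), \qquad \mu_3 = g_3(\alpha, \eta_1 + \eta_2).
\end{equation}

\begin{Prop}\label{prop:exist}
The theories $\cZ_{A,H,H',c}$ of Theorem \ref{thm:A} exist.
\end{Prop}

\begin{proof}
Let $P = \T(\Pi_2)$, which is commutative since $A$ is abelian. By \eqref{eq:comp}, both bracketings of the triple product equal $\T(\Pi_3)$, and $\T(\Pi_0) = \T(H)$ is a unit. Let $\varepsilon = \T(H') \circ \theta_{-c}$, where $\T(H')$ is viewed as a morphism $G \to 1$. Translating $\eta_1$ in \eqref{eq:model} shows that $\theta_{-c} \circ P = P \circ (\theta_{-c} \times \id)$. By \eqref{eq:comp}, $\T(H') \circ P = \T(\Gamma)$, where
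\[
\Gamma = \{(a_1h, a_2h) : a_1a_2h \in H'\}.
\]
This is the graph of an involutive automorphism of $G$. Hence $\T(\Gamma)$ is a non-degenerate pairing, with copairing $\T(\Gamma)$, and so $\varepsilon \circ P$ is non-degenerate as well.
\end{proof}

\subsection{Complex groups}\label{sec:kostant}

Let $N$ be a connected complex semisimple group of rank $r$, and identify $\n^*$ with $\n$. Let $(\xi, h_0, f)$ be a principal $\mathfrak{sl}_2$-triple, let $\gamma$ be the cocharacter with derivative $h_0$, and let $\cS = \xi + \ker \operatorname{ad} f$. The action $\tau \bullet x = \tau^2\gamma(\tau)^{-1}x$ of $\C^*$ contracts $\cS$ to $\xi$, with weights at least $2$. We recall the following facts \cite{Kos63,Kos78,GG}.
\begin{itemize}
\item The adjoint quotient $\chi : \n \to \n \sll N$ restricts to an isomorphism on $\cS$. The map $N \times \cS \to \n$ is smooth, and its image is the set of regular elements, whose complement has codimension at least three.
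\item The centralizers $N_x$ for $x \in \cS$ form a smooth abelian group scheme $J \to \cS$. The group $N_\xi$ is the product of the centre of $N$ and a connected unipotent group.
\item Let $\mathfrak{b}$ be the Borel subalgebra containing $f$ and $B^u$ its unipotent group. The action map $B^u \times \cS \to \xi + \mathfrak{b}$ is an isomorphism.
\item The preimage of $\cS$ under a moment map on a symplectic manifold is a symplectic submanifold.
\end{itemize}

The cap of the Ginzburg--Kazhdan theory $\W_N$ is $U_N = N \times \cS \subset T^*N$, with $\nu(g, x) = gx$. Its pair of pants is
\[
W_N \coloneqq \operatorname{Spec} \C[W_N^\circ], \qquad W_N^\circ \coloneqq (N^3 \times \cS)/J^2,
\]
where $(j_1, j_2) \in N_x^2$ acts by right multiplication by $(j_1, j_2, j_1j_2)$. The moment maps are $\mu_i = g_ix$, and $\C^*$ acts by $(g_i, x) \mapsto (g_i\gamma(\tau), \tau \bullet x)$. The symplectic form on $W_N^\circ$ is the unique one with these moment maps that vanishes on the image of $\{1\} \times \cS$.

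The \defn{transpose} of a morphism $G \to G'$ is the morphism $G' \to G$ obtained by negating the bracket and exchanging $\mu^-$ with $\mu^+$. The cup and the second pair of pants of $\W_N$ are the transposes of $U_N$ and $W_N$; see \cite{Bie,CM24}. In the complex Lax--Kirchhoff theory $\M_H$, the cap and cup are points and both pairs of pants are $T^*(H^3/H)$, with $\C^*$ scaling the fibres with weight $2$.

\section{The product for compact groups}\label{sec:compact}

In this section, $G$ is a compact Lie group and $P$ is an associative and commutative product on $G$ in $\SHam$, with unit $U$.

\begin{Thm}[Compact products]\label{thm:compact}
After translating the moment maps by a $G$-fixed element of $\g^*$, there is a splitting $G = A \rtimes H$ with $A$ abelian such that $U = \T(H)$ and $P = \T(\Pi_2)$.
\end{Thm}

The argument has three stages. We first give a criterion for recognizing cotangent bundles, then find the splitting and the cap, and finally use associativity to determine the pair of pants.

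\subsection{A normal form}

The next lemma is an equivariant variant of Nagano's characterization of cotangent bundles \cite{Nag}.

\begin{Lem}\label{lem:liouville}
Let $(M, \omega, \mu)$ be a Hamiltonian manifold for a compact Lie group $K$. Let $Q \subset K$ be a closed subgroup which acts freely on $M$ and whose Lie algebra $\mathfrak{q}$ is $K$-stable, and let $\rho$ be its moment map. Let $D \subset \mathfrak{q}^*$ be a $K$-invariant convex open neighbourhood of $0$. Suppose that $\rho$ is a proper map $M \to D$ and that $O = \rho^{-1}(0)$ is a single $Q$-orbit on which $\mu$ vanishes. Then $M$ is isomorphic to the open subset $\rho^{-1}(D)$ of the Hamiltonian $K$-manifold $T^*O$.
\end{Lem}

\begin{proof}
The map $\rho$ is a proper $K$-equivariant submersion. Radial parallel transport for an invariant connection therefore gives an equivariant diffeomorphism $M \cong O \times D$. The orbit $O$ is isotropic and has half the dimension of $M$. By the equivariant Lagrangian neighbourhood theorem, we may identify invariant neighbourhoods of $O$ in $M$ and in $T^*O$. The moment maps agree, since both vanish on $O$.

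As $M$ retracts equivariantly onto $O$, the form $\omega$ has an invariant primitive $\lambda$ whose pullback to $O$ is zero. After adding an exact form, $\lambda$ agrees near $O$ with the canonical primitive on $T^*O$. The moment map defined by $\lambda$ is equal to $\mu$ near $O$, and hence everywhere. It follows that the flow of the Liouville field of $\lambda$ at time $s$ multiplies $\mu$ by $e^s$. By properness, the flow line through $m$ is defined exactly as long as $e^s\rho(m) \in D$, and it approaches $O$ as $s \to -\infty$. The same holds in $\rho^{-1}(D) \subset T^*O$. Conjugating the local identification by the two flows extends it to the required isomorphism.
\end{proof}

\subsection{The cap}

Every point of $T^*G$ is smooth. Hence $Z$ consists of pairs of smooth points, and $q$ is a smooth principal $G_1$-bundle. Its restriction to $\{1\} \times \g^*$ is equivariant for the diagonal copy of $G$ in $G_2 \times G_3$, and can be trivialized by radial parallel transport. We obtain a homomorphism $\phi : G \to G$ and a smooth section $z(x) = (\pi(x), e(x)) \in U \times P$ such that
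\begin{equation}\label{eq:section}
q(z(x)) = (1, x), \qquad z(gx) = (\phi(g), g, g) \cdot z(x).
\end{equation}
Every point of $Z$ can be written uniquely as $(g_1, 1, g_3) \cdot z(x)$. Set
\[
H \coloneqq \phi(G), \qquad A \coloneqq \ker \phi, \qquad (u_0, p_0) \coloneqq z(0).
\]

\begin{Lem}\label{lem:cap}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $U = G \cdot \pi(\g^*)$. In particular, $U$ is a manifold. The map $\nu$ is proper and injective on orbits.
\item The section can be chosen so that $\phi|_H = \id$. Then $G = A \rtimes H$, the group $A$ acts freely on $U$, and every point of $U^H$ has stabilizer $H$.
\item After translating the moment maps, we may also assume that $\nu(u_0) = 0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Every point of $Y$ is uniquely of the form $(g_1, 1, g_3) \cdot (\pi(\nu(u)), u, e(\nu(u)))$. Hence the projection $u_2$ induces a homeomorphism $Y/G^3 \to U/G$. By commutativity, so does $u_1$. It follows that $\pi \circ \nu$ induces a homeomorphism of $U/G$, which implies all the claims.

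(ii) For $u \in U$ and $g \in G_u$, the element $(\phi(g), g, g)$ fixes $e(\nu(u))$. By Lemma \ref{lem:conj}, the homomorphism $\phi|_{G_u}$ is conjugate to the inclusion. Thus $G_u \cap A = 1$ and $G_u$ is conjugate to a subgroup of $H$. Since $H$ is a compact Lie group, this forces $G_u = H$ whenever $H$ fixes $u$. This applies to $u_0$, so there is $k \in G$ with $\phi(h) = khk^{-1}$ for all $h \in H$. As $\phi(H) \subset H$, the element $k$ normalizes $H$. Now replace $z$ by $(k^{-1}, 1, 1) \cdot z$.

(iii) Let $U'$ be the component of $U^H$ containing $u_0$. The restriction of $\nu$ to $\h$ is constant on $U'$, so $\nu$ maps $U'$ to the affine space
\[
\mathcal{A} = \nu(u_0) + (\h^\perp)^H.
\]
At $u \in U'$, the image of $d\nu$ is $\g_u^\perp = \h^\perp$. Taking $H$-invariants shows that $U' \to \mathcal{A}$ is a submersion. It is also proper, and hence surjective. Since $\g = \fa \oplus \h$ is an $H$-stable decomposition, $\mathcal{A}$ contains an element $x_0$ vanishing on $\fa$, and such an element is fixed by $G$.

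Translate the moment maps by $-x_0$ and recentre the section at $x_0$. This does not change $\phi$, and now $0 \in \nu(U)$. Lemma \ref{lem:conj} applied to the new point $p_0$ gives $\nu(u_0) = \mu_1(p_0) \sim \mu_3(p_0) = 0$.
\end{proof}

From now on, we make the choices in (ii) and (iii).

\begin{Prop}\label{prop:cap}
The group $A$ is abelian, the set $O \coloneqq \{p \in P : \mu_1(p) = \mu_2(p) = 0\}$ is a single orbit isomorphic to $G^3/\Pi_2$, and $U = \T(H)$.
\end{Prop}

\begin{proof}
If $p \in O$, then $(u_0, p) = (g_1, 1, g_3) \cdot (u_0, p_0)$ for unique $g_1 \in H$ and $g_3 \in G$. Thus $H_1 \times G_3$ acts simply transitively on $O$. Let $\Pi \subset G^3$ be the stabilizer of $p_0$. It contains $(\phi(g), g, g)$ for all $g \in G$. Since $\sigma$ preserves $O$, there are $k_1, k_2, k_3 \in G$ such that $\Pi$ also contains
\begin{equation}\label{eq:swap}
(k_1gk_1^{-1},\ k_2\phi(g)k_2^{-1},\ k_3gk_3^{-1}) \qquad \text{for all } g \in G.
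\end{equation}
The projection $\Pi \to G_1 \times G_2$ is injective and its image meets $H_1$ trivially. The image contains $A_1$ and all the pairs $(\phi(g), g)$, and these generate the fibre product $G \times_H G$. Since $G \times G = H_1 \cdot (G \times_H G)$, we conclude that $\Pi$ is the graph of a homomorphism $m : G \times_H G \to G$.

For $a \in A$ and $h \in H$, we have $m(1, a) = a$ and $m(h, h) = h$. By \eqref{eq:swap}, $m(a, 1) = kak^{-1}$, where $k = k_3k_1^{-1}$. As $m(A, 1)$ commutes with $m(1, A)$, the group $A$ is abelian. Therefore $m(a, 1) = bab^{-1}$ with $b = \phi(k)$. Next, $\phi(m(g_1, g_2)) = \phi(g_1)$, as one checks on the generators above. Applying this to \eqref{eq:swap} shows that $b$ is central in $H$. The stabilizer of $(b, 1, 1) \cdot p_0$ is then exactly $\Pi_2$.

The orbits $Gu_0$ and $O$ are isotropic, of dimensions $\dim A$ and $\dim H + \dim G$. On the other hand, the unit axiom gives $\dim_{u_0} U + \dim_{p_0} P = 4\dim G$. Both orbits are therefore Lagrangian. The normal subgroup $H^0$ fixes $Gu_0$ pointwise, so it acts trivially on the tangent spaces of $U$ along this orbit. Every component of $U$ meets $Gu_0$ by Lemma \ref{lem:cap}(i). Hence $H^0$ acts trivially on $U$ and $\nu^H = 0$. Thus $\nu^A$ is proper with zero fibre $Gu_0 = Au_0$, and Lemma \ref{lem:liouville} with $Q = A$ gives $U = \T(H)$.
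\end{proof}

\subsection{The pair of pants}

Choose $G$-invariant norms on $\fa^*$ and $\h^*$, and set $|x| = |x^A| + |x^H|$. We write $B_R$ for open balls about the origin. Let
\[
Q \coloneqq H_1 \times G_2, \qquad \rho \coloneqq (\mu_1^H, \mu_2) : P \too \h^* \times \g^*,
\]
and define $\rho$ on the model $\T(\Pi_2)$ in the same way. The group $Q$ acts simply transitively on $G^3/\Pi_2$. By \eqref{eq:model}, the model satisfies
\begin{equation}\label{eq:triangle}
|\mu_1^A| = |\mu_2^A| = |\mu_3^A|, \qquad |\mu_3| \le |\mu_1^H| + |\mu_2|.
\end{equation}
Since $\nu(U) = \fa^*$, the image of $Z$ in $P$ is
\begin{equation}\label{eq:F}
F \coloneqq \{\mu_1^H = 0\} = (G_1 \times G_3) \cdot e(\g^*).
\end{equation}
In particular, $\rho^{-1}(0) = O$.

\begin{Lem}\label{lem:near}
For every $R > 0$, there are $\epsilon > 0$ and an invariant open neighbourhood $P'$ of $O$ in $P$ which is isomorphic to the subset $\rho^{-1}(B_\epsilon \times B_R)$ of $\T(\Pi_2)$.
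\end{Lem}

\begin{proof}
By \eqref{eq:F}, the set $F$ consists of smooth points and $\mu_2$ is proper on it. Suppose that $(h, g, 1) \in Q$ fixes $p \in F$. Then $h$ fixes the point $u = (1, \mu_1(p))$ of $U = A \times \fa^*$, so $(h, g, 1)$ fixes $(u, p) \in Z$. Since $G_2$ acts freely on $T^*G$ and $G_1$ acts freely on $Z$, we get $g = h = 1$.

The compact set $F \cap \{|\mu_2| \le R\}$ therefore has an invariant open neighbourhood $E$ with compact closure, consisting of smooth points at which $Q$ acts freely. For small $\epsilon$, the compact set $\rho(\partial E)$ misses $B_\epsilon \times B_R$. Then $P' = E \cap \rho^{-1}(B_\epsilon \times B_R)$ is proper over $B_\epsilon \times B_R$, and Lemma \ref{lem:liouville} applies.
\end{proof}

Define the iterated products by $P^{(2)} = P$ and $P^{(n+1)} = P \circ (\id \times P^{(n)})$. A point of $P^{(n+1)}$ is a class $[p_1, \ldots, p_n]$ of points of $P$ with $\mu_2(p_i) = \mu_3(p_{i+1})$. Its \defn{inputs} are $y_i = \mu_1(p_i)$ for $i \le n$ and $y_{n+1} = \mu_2(p_n)$, and its \defn{output} is $\mu_3(p_1)$. Associativity gives an isomorphism
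\begin{equation}\label{eq:assoc}
P^{(n+1)} \cong P \circ (P^{(n)} \times \id).
\end{equation}
We know nothing about this isomorphism except that it preserves the actions, the moment maps and the smooth structure.

\begin{Lem}\label{lem:propagate}
There is an open and closed invariant subset $P_\infty \subset P$ which contains $O$ and is isomorphic to $\T(\Pi_2)$.
\end{Lem}

\begin{proof}
Fix $R > 0$, take $\epsilon$ and $P'$ as in Lemma \ref{lem:near}, and choose $n \ge 2$ with $R/n < \epsilon$. Let
\begin{align*}
D_R &= \{(\eta, x) \in \h^* \times \g^* : |\eta| + |x| < R\},\\
\Lambda &= \Bigl\{(\eta_1, \ldots, \eta_n, x) \in (\h^*)^n \times \g^* : |\eta_i| < \epsilon,\ \textstyle\sum_i |\eta_i| + |x| < R\Bigr\},
\end{align*}
and let $\rho_n = (y_1^H, \ldots, y_n^H, y_{n+1})$ on $P^{(n+1)}$. Consider the invariant open set
\[
C = \{[p_1, \ldots, p_n] \in \rho_n^{-1}(\Lambda) : p_i \in P' \text{ for all } i\}.
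\]
In the model, the condition $\rho_n \in \Lambda$ implies $\rho(p_i) \in B_\epsilon \times B_R$ for all $i$, by \eqref{eq:triangle}. Hence $C$ is isomorphic to the whole subset $\rho_n^{-1}(\Lambda)$ of $\T(\Pi_{n+1})$. In particular, $C$ is smooth and proper over $\Lambda$, the group $H^n \times G$ of the inputs acts freely on it, and $|y_i^A| = |y_{n+1}^A|$ on $C$. Moreover, $C$ contains every point with $\rho_n = 0$, because all the $p_i$ then lie in $O$.

For $y = (\alpha, \eta) \in B_R$, let $b(y) \in P^{(n)}$ be the class of the points
\[
p_i = [1, 1, 1; \alpha, \eta/n, (n - i)\eta/n] \in P', \qquad 1 \le i \le n - 1.
\]
All its inputs are $(\alpha, \eta/n)$ and its output is $y$. It depends continuously on $y$, and
\begin{equation}\label{eq:equiv}
b(gy) = (g, \phi(g), \ldots, \phi(g); g) \cdot b(y) \qquad \text{for all } g \in G.
\end{equation}
For $p \in P$ with $|\mu_1(p)| < R$ and $\rho(p) \in D_R$, use \eqref{eq:assoc} to define
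\[
w(p) = [b(\mu_1(p)), p] \in P^{(n+1)}.
\]
Note that $\rho_n(w(p)) = (\mu_1^H(p)/n, \ldots, \mu_1^H(p)/n, \mu_2(p))$ lies in $\Lambda$. The set $P_R = w^{-1}(C)$ is open in $P$, is invariant by \eqref{eq:equiv}, and contains $O$. Its points are smooth, because those of $C$ are. If $(h, g, 1) \in Q$ fixes $p \in P_R$, then $(h, \ldots, h, g; 1)$ fixes $w(p)$ by \eqref{eq:equiv}. So $Q$ acts freely on $P_R$.

We claim that $\rho : P_R \to D_R$ is proper. Let $(p^l)$ be a sequence in $P_R$ such that $\rho(p^l)$ converges in $D_R$. Then a subsequence of $w(p^l)$ converges in $C$. Since $G$ is compact, a further subsequence of $p^l$ converges to some $p \in P$. On $P_R$ we have $|\mu_1^A| = |\mu_2^A|$, so $|\mu_1(p)| \le |\mu_1^H(p)| + |\mu_2(p)| < R$. Thus $w(p)$ is defined and lies in $C$, which proves the claim.

It follows that $P_R$ is open and closed in $\rho^{-1}(D_R)$ and is a fibre bundle over $D_R$ with zero fibre $O$. It is therefore the union of the components of $\rho^{-1}(D_R)$ that meet $O$. Consequently, $P_R = P_{R'} \cap \rho^{-1}(D_R)$ for $R < R'$. The union $P_\infty$ of the $P_R$ is then open, closed and proper over $\h^* \times \g^*$, and Lemma \ref{lem:liouville} identifies it with $\T(\Pi_2)$.
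\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
It remains to show that $P = P_\infty$. By \eqref{eq:F}, the set $F = \{\mu_1^H = 0\}$ contains $O$ and has connected quotient by $G^3$. The same holds for $\sigma F = \{\mu_2^H = 0\}$. Hence both sets lie in $P_\infty$.

Let $C_1$ and $C_2$ be the subsets of $P \circ (P \times \id)$ and $P \circ (\id \times P)$ on which both factors lie in $P_\infty$. They are open, closed and invariant, and they contain all the points with zero inputs. Being isomorphic to $\T(\Pi_3)$, they have connected quotients by $G^4$. Hence they correspond to each other under \eqref{eq:assoc}.

Now let $p \in P$, and write $\mu_3(p) = (\alpha, \eta)$. For $\zeta \in \h^*$, pair $p$ with the point $[1, 1, 1; \alpha, \eta, \zeta]$ of $P_\infty$. This gives a point $w_\zeta$ of $P \circ (P \times \id)$ with inputs $\mu_1(p)$, $\mu_2(p)$ and $(\alpha, \zeta)$. In the other bracketing, write $w_\zeta = [p_1(\zeta), p_2(\zeta)]$, so that
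\[
\mu_1(p_2(\zeta)) = \mu_2(p), \qquad \mu_2(p_2(\zeta)) = (\alpha, \zeta).
\]
Since $p_2(0) \in \sigma F$ and $\h^*$ is connected, $p_2(\zeta) \in P_\infty$ for all $\zeta$.

On $P_\infty/G_3$ there is a continuous $H$-valued function $k = \phi(g_1)\phi(g_2)^{-1}$, and \eqref{eq:model} gives $|\mu_3^H| = |\mu_1^H + k\mu_2^H|$. The continuous map
\[
\h^* \too \h^*, \qquad \zeta \longmapsto -k(p_2(\zeta))^{-1}\mu_2^H(p)
\]
has bounded image, so it has a fixed point $\zeta$ by Brouwer's theorem. For this $\zeta$ we get $\mu_2^H(p_1(\zeta)) = \mu_3^H(p_2(\zeta)) = 0$, so $p_1(\zeta) \in P_\infty$ as well. Thus $w_\zeta$ lies in $C_2$, hence in $C_1$, and therefore $p \in P_\infty$.
\end{proof}

\section{The product for complex groups}\label{sec:complex}

In this section, $G$ is a connected complex semisimple group and $P$ is a commutative product on $G$ in $\MT$, with unit $U$. We assume that $P$ and $U$ are normal varieties, and we identify $\g^*$ with $\g$. Associativity will not be needed.

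\begin{Thm}[Complex products]\label{thm:complex}
There is a decomposition $G = N \times H$ such that $U = U_N$, with $H$ acting trivially, and $P = W_N \times T^*(H^3/H)$.
\end{Thm}

The quotient $q$ is now only an affine quotient, so we first locate the points where it is free. From these we read off the decomposition of $G$. We then identify $P$ where its moment maps are regular, and finally extend the identification across the complement.

We use two consequences of Luna's slice theorem \cite[\S III.1]{Luna}. Let a reductive group $K$ act on an affine scheme $X$ of finite type, and let $x$ have a closed orbit.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The group $K_x$ is reductive, and the stabilizers of the points near $x$ are conjugate to subgroups of $K_x$. If $K_x$ is trivial, then the quotient map is a principal bundle near the image of $x$.
\item\label{L2} If $X$ is a smooth variety and $\C[X]^K = \C$, then $X \cong K \times_{K_x} V$, where $V$ is the normal space to the orbit at $x$.
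\end{enumerate}
Recall also that if $\C[X]^K = \C$, then every non-empty closed invariant subset contains the unique closed orbit.

\subsection{The free locus}

\begin{Lem}\label{lem:closed}
There is a closed orbit $Gu_0 \subset U$ such that $\xi \coloneqq \nu(u_0)$ is nilpotent and every stabilizer $G_u$ is conjugate to a subgroup of the reductive group $H \coloneqq G_{u_0}$.
\end{Lem}

\begin{proof}
By reductivity, the quotient of $Y$ by $G_1$ is $T^*G \times_\g U = G \times U$. Hence $u_2^* : \C[U]^G \to \C[Y]^{G^3}$ is an isomorphism, and by commutativity so is $u_1^*$. But $u_1^*$ factors through $\C[Z]^{G^3} = \mu_2^*\C[\g]^G$, and $\mu_2 = \nu \circ u_2$ on $Y$. It follows that $\nu^* : \C[\g]^G \to \C[U]^G$ is surjective.

Thus $\C[U]^G$ is positively graded and $\C[U]^{G \times \C^*} = \C$. Let $Gu_0$ be the closed orbit on which the invariants of positive degree vanish. Then $\nu(u_0)$ is nilpotent. This orbit is $\C^*$-stable, so every $G \times \C^*$-orbit meets every neighbourhood of $u_0$. The last claim now follows from \ref{L1}.
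\end{proof}

Let $\Omega \subset \g$ be the set of those $x$ for which $G_1$ acts freely on $q^{-1}(1, x)$. By \ref{L1}, it is open and $G$-stable, and $q$ is a principal bundle over $G \times \Omega$.

\begin{Lem}\label{lem:smooth}
We have $\nu(U) \subset \Omega$. If $(u, p) \in q^{-1}(G \times \Omega)$, then $U$ and $P$ are smooth and symplectic at $u$ and $p$. Moreover, $\dim U + \dim P = 4\dim G$.
\end{Lem}

\begin{proof}
If $\mu_2(p) \in \nu(U)$ and $(g_1, 1, 1)$ fixes $p$, then $g_1 = 1$ by Lemma \ref{lem:conj}. This proves the first claim.

Let $z \in q^{-1}(G \times \Omega)$. The scheme $Z$ is smooth of dimension $3\dim G$ at $z$. It is cut out of $X = U \times P$ by the components $f_1, \ldots, f_d$ of the moment map of $G_1$, where $d = \dim G$. Their Hamiltonian vector fields are independent at $z$, so there are functions $h_1, \ldots, h_d$ with $\det \{h_a, f_b\}(z) \ne 0$. Apply the Nagata--Zariski--Lipman theorem \cite[Theorem 30.1]{Mat} to the derivations $\{h_a, \cdot\}$. It gives
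\[
\widehat{\mathcal{O}}_{X,z} \cong \widehat{\mathcal{O}}_{Z,z}[[f_1, \ldots, f_d]],
\]
so $X$ is smooth of dimension $4\dim G$ at $z$. The $df_b$ span an isotropic subspace $I \subset T_z^*X$ which meets the kernel of the Poisson tensor trivially. The form induced on $I^\perp/I$ is the Poisson tensor of $T^*G$. Hence the Poisson tensor of $X$ is non-degenerate at $z$.
\end{proof}

Let $x \in \Omega$ and $z = (u, p) \in q^{-1}(1, x)$. There is a unique homomorphism $\phi_z : G_x \to G_u$ such that $(\phi_z(g), g, g)$ fixes $z$ for all $g \in G_x$. Changing $z$ in its fibre conjugates $\phi_z$, so the kernel $A_x$ of $\phi_z$ depends only on $x$.

\begin{Lem}\label{lem:phi}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For semisimple $g \in G_x$, the conjugacy class of $\phi_z(g)$ depends only on the conjugacy class of $g$, and not on $x$ or $z$.
\item If $x = \nu(u)$, then there is $p \in P$ with $z = (u, p) \in q^{-1}(1, x)$. It satisfies $\mu_i(p) = x$ for all $i$, and $\phi_z(g) \sim g$ for all $g \in G_u$.
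\item In the situation of \textup{(ii)}, there is $k \in G_x$ such that $(1, a, a)$ and $(a, 1, kak^{-1})$ fix $p$ for all $a \in A_x$. Moreover, $A_x$ is abelian.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Fix $g$ and a representation of $G_1$. The trace of $\phi_z(g)$ in this representation is a regular function of $x \in \Omega \cap \g^g$, because it is computed by the action of $g$ on the associated vector bundle. Its values are sums of values at $g$ of characters of the diagonalizable group $\overline{\langle g \rangle}$, so they form a countable set. Since $\Omega \cap \g^g$ is irreducible, the trace is constant. Traces separate semisimple classes, and the construction is equivariant under conjugation of $g$.

(ii) Take $(u', p) \in q^{-1}(1, x)$. By Lemma \ref{lem:conj}, $\mu_1(p) \sim \mu_3(p) = x$. After acting by $G_1$, we may assume that $\mu_1(p) = x$, so that $(u, p) \in Z$. After acting by $G_3$, we get $q(u, p) = (1, x)$. The last claim is Lemma \ref{lem:conj} again.

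(iii) By definition, $(1, a, a)$ fixes $p$. Write $q(u, \sigma p) = (k, x)$, where $k \in G_x$. Then $(1, a, a)$ also fixes $(1, 1, k^{-1}) \cdot \sigma p$, so $(a, 1, kak^{-1})$ fixes $p$. For $a, a' \in A_x$, the commutator of $(1, a', a')$ and $(a, 1, kak^{-1})$ lies in $G_3$ and fixes $z$. It is trivial, since $G_3$ acts freely on $T^*G$. As $k$ normalizes $A_x$, this group is abelian.
\end{proof}

\subsection{The decomposition of the group}

\begin{Prop}\label{prop:split}
There is a connected normal subgroup $N$ such that $G = N \times H$ and $\xi$ is a regular nilpotent element of $\n$. The group $H_1 \times G_3$ acts simply transitively on $\{\mu_1 = \mu_2 = \xi\} \subset P$. This set contains a point $p_0$ with $\mu_3(p_0) = \xi$ and stabilizer
\[
\Pi = \{(j_1h, j_2h, j_1j_2h) : j_1, j_2 \in N_\xi,\ h \in H\}.
\]
\end{Prop}

\begin{proof}
Choose $z_0 = (u_0, p_0) \in q^{-1}(1, \xi)$ by Lemma \ref{lem:phi}(ii), and let $\phi = \phi_{z_0} : G_\xi \to H$. Then $\phi(h) \sim h$ for all $h \in H$. Let $T_H \subset T$ be maximal tori of $H$ and $G$. The open set $\Omega$ contains some $x \in \ft$. Let $\psi : T \to G$ be the restriction of $\phi_z$ for a point $z$ over $(1, x)$.

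By Lemma \ref{lem:phi}(i), $\psi$ is injective on $T_H$ and $\ker \psi$ is stable under the Weyl group. By Lemma \ref{lem:closed}, $\psi(T)$ is conjugate to a subtorus of $H$. Hence $\psi(T) = \psi(T_H)$ and
\[
T = T_H \times \ker \psi.
\]
Thus $\ker \psi$ is a subtorus stable under the Weyl group, so it is a maximal torus $T_N$ of a connected normal subgroup $N$. Let $G'$ be the product of the remaining simple factors of $G$.

A semisimple element $h$ of $H \cap N$ is conjugate to some $t \in T_N$, and then $h \sim \phi(h) \sim \psi(t) = 1$. As $H \cap N$ is reductive, it is trivial. Next, the component of $\xi$ in $\g'$ is nilpotent and is fixed by both $T_H$ and $T_N$. It therefore vanishes, so $\xi \in \n$ and $G' \subset G_\xi$. The kernel of $\phi|_{G'}$ is a normal subgroup whose intersection with $T$ is the finite group $T_N \cap G'$, so it is finite. Thus $\dim H \ge \dim G'$. Since $H$ injects into $G/N$, we conclude that $H \cong G/N$ and that $\phi$ is surjective.

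By Lemma \ref{lem:phi}(iii), the Lie algebra of $A_\xi$ is an abelian ideal of $\g_\xi = \n_\xi \oplus \g'$. It is therefore contained in $\n_\xi$. Its codimension in $\g_\xi$ is $\dim \g'$, so it equals $\n_\xi$. Hence $\n_\xi$ is abelian. In characteristic zero, an element whose centralizer has abelian identity component is regular \cite{Kur}, so $\xi$ is regular in $\n$. The semisimple subalgebra $\h \subset \n_\xi \oplus \g'$ must then be $\g'$. This proves that $G = N \times H$.

The endomorphism $\phi|_H$ preserves every conjugacy class of $H$, so it is an inner automorphism. Acting on $z_0$ by $H_1$, we may assume that it is the identity. Then $\phi(N_\xi)$ is central in $H$, and hence finite, so $\phi$ is trivial on the identity component of $N_\xi$. It is also trivial on the centre of $N$, which lies in $T_N$. Thus $A_\xi = N_\xi$, which is central in $G_\xi$. By Lemma \ref{lem:phi}(iii), the stabilizer of $p_0$ contains $\Pi$.

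Finally, the points $p$ with $\mu_1(p) = \mu_2(p) = \xi$ are those for which $(u_0, p)$ lies in $q^{-1}(G \times \{\xi\})$, which is a free $G_1 \times G_3$-orbit. Hence $H_1 \times G_3$ acts simply transitively on them. The stabilizer of $p_0$ lies in $G_\xi^3 = (H \times 1 \times G_\xi) \cdot \Pi$, so it equals $\Pi$.
\end{proof}

We complete $\xi$ to a principal triple of $\n$ and use the notation of \S\ref{sec:kostant}. We write $\mu_i = (\mu_i^N, \mu_i^H)$.

\begin{Lem}\label{lem:casimir}
We have $\dim P = 3\dim N - r + 4\dim H$ and $\chi \circ \mu_1^N = \chi \circ \mu_2^N = \chi \circ \mu_3^N$. The maps $\mu_i^N$ take regular semisimple values on a non-empty open set.
\end{Lem}

\begin{proof}
At a point $m$ of a Hamiltonian $K$-manifold with moment value $y$, the orbits $Km$ and $K_ym$ are symplectically orthogonal. The dimension of the manifold is thus at least $\dim Km + \dim K_ym$. At $u_0$ and $p_0$, this gives
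\[
\dim U \ge \dim N + r, \qquad \dim P \ge (3\dim N + 2\dim H - 2r) + (r + 2\dim H).
\]
By Lemma \ref{lem:smooth}, both are equalities. The normal space to $Gu_0$ at $u_0$ is then dual to $T_{u_0}(G_\xi u_0)$. Hence $H$ acts trivially on $T_{u_0}U$, and so on $U$, which gives $\nu(U) \subset \n$. Since $N$ acts freely at $u_0$, the map $\nu : U \to \n$ is dominant.

Choose $x = \nu(u) \in \ft_N$ regular in $\n$, and take $p$ as in Lemma \ref{lem:phi}(ii). Then $\mu_i(p) = x$ for all $i$, which proves the last claim. The torus $T_N$ lies in $A_x$ and is central in $G_x$. By Lemma \ref{lem:phi}(iii), the point $p$ is therefore fixed by
\[
\Theta = \{(t_1, t_2, t_1t_2) : t_1, t_2 \in T_N\}.
\]
Near $p$, the cross-section $C = \{\mu_i^N \in \ft_N \text{ for all } i\}$ is a symplectic submanifold of dimension $2r + 4\dim H$. The orbit of $T_N^3 \times H^3$ through $p$ is isotropic, because the moment value is central. It has dimension at least $r + 2\dim H$, because $H_1 \times G_3$ acts freely at $p$. So this orbit is Lagrangian in $C$.

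The central subgroup $\Theta$ fixes this orbit pointwise. It therefore acts trivially on $T_pC$, and hence on $C$ near $p$. Its moment map $(\mu_3^N - \mu_1^N, \mu_3^N - \mu_2^N)$ thus vanishes on $C$ near $p$. Since $N^3 \cdot C$ is a neighbourhood of $p$ and $P$ is irreducible, the three maps $\chi \circ \mu_i^N$ agree.
\end{proof}

\subsection{The regular locus}

For $\{i, j, k\} = \{1, 2, 3\}$, let $P_{ij} \subset P$ be the preimage of $\cS \times \cS$ under $(\mu_i^N, \mu_j^N)$. It is stable under $K = N_k \times H^3$ and under the twisted $\C^*$-action
\[
\tau \bullet p = (\gamma(\tau)^{-1}, \gamma(\tau)^{-1}, \gamma(\tau)^{-1}) \cdot \tau p.
\]
Together these give an action of a reductive group $\widehat{K} = K \rtimes \C^*$. The stabilizer of $p_0$ in $K$ is the diagonal copy of $H$.

\begin{Lem}\label{lem:Pij}
The point $p_0$ can be chosen to be fixed by the twisted action. For each pair $i \ne j$, the scheme $P_{ij}$ is then a smooth symplectic variety on which $\mu_k^N$ is regular. There is a $\widehat{K}$-equivariant isomorphism
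\[
P_{ij} \cong K \times_H V, \qquad V = \n/[\n, \xi] \oplus \h \oplus \h,
\]
where $\C^*$ acts on $V$ with weights at least $2$.
\end{Lem}

\begin{proof}
The map $N^2 \times P_{ij} \to P$ is smooth, being a base change of $(N \times \cS)^2 \to \n^2$. By Lemma \ref{lem:casimir}, its general fibre is a torus of dimension $2r$. Hence $P_{ij}$ is a variety of dimension $\dim N + r + 4\dim H$. It is smooth and symplectic at $p_0$ by Lemma \ref{lem:smooth}.

Consider the closed $\widehat{K}$-stable set
\[
O_{ij} = \{p \in P : \mu_i^N(p) = \mu_j^N(p) = \xi,\ \mu_1^H(p) = \mu_2^H(p) = 0\}.
\]
On it, one of $\mu_1$ and $\mu_2$ is equal to $\xi$. By Lemma \ref{lem:conj}, the other is conjugate to $\mu_3$, and it follows that it is conjugate to $\xi$. So $O_{ij} \subset G^3p_0$ by Proposition \ref{prop:split}. The description of $\Pi$ then shows that $O_{ij} = Kp_0$.

On $O_{12} \cong N \times (H^3/H)$, the action $p \mapsto (1, 1, \gamma(\tau)) \cdot (\tau \bullet p)$ commutes with $K$. The group of $K$-equivariant automorphisms of $O_{12}$ has identity component $N$. So this action sends $p_0$ to $(1, 1, \kappa(\tau)) \cdot p_0$ for some cocharacter $\kappa$ of $N$, which satisfies $\kappa(\tau)\xi = \tau^2\xi$. The images of $\kappa$ and $\gamma$ are maximal tori of the solvable group $\gamma(\C^*) \ltimes N_\xi^0$, so $\kappa$ and $\gamma$ are conjugate under $N_\xi$. Moving $p_0$ by $N_\xi \subset N_3$ does not change its stabilizer, and we may thus arrange that $\kappa = \gamma$. Then $\tau \bullet p_0 = p_0$.

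The group $N_k \times H_1 \times H_2$ acts freely at $p_0$, so $(\mu_k^N, \mu_1^H, \mu_2^H)$ is a submersion on $P_{ij}$ at $p_0$. Its differential induces a surjection from the normal space of $O_{ij}$ onto $V$. This is an isomorphism by dimension, and the weights on $V$ are at least $2$.

A non-zero $\widehat{K}$-invariant function vanishing on $O_{ij}$ would have as leading term a $\C^*$-invariant polynomial of positive degree on $V$, which is impossible. Hence $\C[P_{ij}]^{\widehat{K}} = \C$. The singular locus, the degeneracy locus of the Poisson tensor, and the locus where $\mu_k^N$ is irregular are closed and invariant. They miss $p_0$, so they are empty. We conclude by \ref{L2}.
\end{proof}

Let $P^\circ \subset P$ be the open set on which all three maps $\mu_i^N$ are regular. By Lemma \ref{lem:Pij}, a point lies in $P^\circ$ as soon as two of them are regular.

\begin{Prop}\label{prop:regular}
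There is an isomorphism $P^\circ \cong W_N^\circ \times T^*(H^3/H)$ preserving the actions of $G^3 \times \C^*$, the moment maps and the symplectic forms.
\end{Prop}

\begin{proof}
Lemma \ref{lem:Pij} gives an $H \times \C^*$-equivariant map $s : V \to P_{12}$ with $s(0) = p_0$ which induces $K \times_H V \cong P_{12}$. The twisted action contracts $s(V)$ to $p_0$, so $\mu_3^N \circ s$ takes values in $\xi + \mathfrak{b} \cong B^u \times \cS$. After multiplying $s$ by the inverse of the $B^u$-component, acting through $N_3$, we may assume that $\mu_3^N \circ s$ takes values in $\cS$. The map
\[
(\mu_3^N, \mu_1^H, \mu_2^H) \circ s : V \too \cS \times \h \times \h
\]
is equivariant for two contracting actions and is \'etale at $0$. It is therefore an isomorphism, and we use it to identify the two spaces.

The form $s^*\omega$ has weight $2$, whereas every non-zero homogeneous $2$-form on $V$ has weight at least $4$. Hence $s^*\omega = 0$. As $s(V)$ is isotropic and stable under the diagonal copy of $H$, the moment map of this group is constant on it. Together with Lemma \ref{lem:casimir}, this gives
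\begin{equation}\label{eq:slice}
\mu_1^N = \mu_2^N = \mu_3^N \in \cS \quad\text{and}\quad \mu_3^H = \mu_1^H + \mu_2^H \qquad \text{on } s(V).
\end{equation}

Identify $T^*(H^3/H)$ with $H^3 \times_H (\h \times \h)$. Acting on $s(V)$ by $G^3$ gives a map
\[
\Phi : (N^3 \times \cS) \times T^*(H^3/H) \too P^\circ.
\]
It is the same as the map $N^2 \times P_{12} \to P^\circ$, so it is smooth and surjective. It is equivariant under $G^3 \times \C^*$ and preserves the moment maps by \eqref{eq:slice}.

We claim that the fibres of $\Phi$ are the orbits of $J^2$. For $x \in \cS$, the differentials at $x$ of the invariant polynomials span $\n_x$. The Lie algebra of $\{(j_1, j_2, j_1j_2) : j_1, j_2 \in N_x\}$ therefore acts at the points of $s(V)$ over $x$ by the Hamiltonian vector fields of the components of $\chi \circ \mu_i^N - \chi \circ \mu_3^N$. These vanish by Lemma \ref{lem:casimir}. Since $N_x$ is connected for general $x$ and $J \to \cS$ is smooth, $\Phi$ is $J^2$-invariant. Conversely, two points with the same image have the same $x$, and their components in $N_1$ and $N_2$ differ by elements of $N_x$. After acting by $J^2$ these components agree, and then the points are equal by Lemma \ref{lem:Pij}.

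Thus $\Phi$ induces the required isomorphism. The two symplectic forms have the same moment map and vanish on $s(V)$. They agree because the tangent spaces of $s(V)$ and of the orbits together span the tangent spaces of $P^\circ$.
\end{proof}

\subsection{A Hartogs lemma}

It remains to show that the complement of $P^\circ$ contains no divisor. The idea is that each irregular moment map produces a pole of a logarithmic Poisson bracket, and that a divisor has room for only one such pole.

\begin{Lem}\label{lem:hartogs}
Let $X$ be a normal Poisson variety with a Hamiltonian action of $N \times N$ whose two moment maps $X \to \n$ are dominant. Then the set on which both moment maps are irregular has codimension at least two.
\end{Lem}

\begin{proof}
Suppose that this set contains a prime divisor $D$. For non-zero rational functions $a$ and $b$, write $\langle a, b \rangle = \{a, b\}/ab$. Let $v$ be the restriction of $\operatorname{ord}_D$ to $\mathcal{F} = \C(\n)$ along one of the moment maps. Its centre on $\n$ lies in the irregular locus. In particular, $v$ is non-trivial, and hence divisorial. We claim that
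\begin{equation}\label{eq:pole}
v\langle a, b \rangle < 0 \qquad \text{for some } a, b \in \mathcal{F}^\times.
\end{equation}

Assume the contrary. Let $\widetilde{\n} \to \n$ be the Grothendieck--Springer resolution \cite[\S3.1]{CG}. It is a proper and generically finite Poisson map. The symplectic leaves of $\widetilde{\n}$ are the fibres of $\widetilde{\n} \to \ft_N$, and each of them contains points lying over regular elements. Extend $v$ to a valuation $\tilde{v}$ of $\widetilde{\mathcal{F}} = \C(\widetilde{\n})$, and realize $v$ and $\tilde{v}$ by divisors on smooth models. At a general point of these divisors, the map between the models has the form $(y, w) \mapsto (y^e, w)$ in local analytic coordinates. Hence the forms $da/a$ with $a \in \widetilde{\mathcal{F}}^\times$ are linear combinations of those with $a \in \mathcal{F}^\times$, with coefficients in the valuation ring of $\tilde{v}$. Our assumption therefore gives
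\[
\tilde{v}\{a, b\} \ge \tilde{v}(a) + \tilde{v}(b) \qquad \text{for all } a, b \in \widetilde{\mathcal{F}}^\times.
\]
By properness, $\tilde{v}$ has a centre on $\widetilde{\n}$, and this inequality shows that its ideal is a Poisson ideal. The centre is thus a union of symplectic leaves, so it contains a point over a regular element. But it lies over the centre of $v$. This contradiction proves \eqref{eq:pole}.

Applying \eqref{eq:pole} to both moment maps gives rational functions $a, b, a', b'$ on $X$ such that $\langle a, b \rangle$ and $\langle a', b' \rangle$ have poles along $D$, and such that $a$ and $b$ Poisson commute with $a'$ and $b'$. By normality, $X$ is smooth at the generic point of $D$. If $y$ is a local equation of $D$, then every logarithmic differential is a constant multiple of $dy/y$ plus a regular form. Hence
\[
\frac{da}{a} \wedge \frac{db}{b} \wedge \frac{da'}{a'} \wedge \frac{db'}{b'}
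\]
has at most a simple pole along $D$. So does its contraction with the exterior square of the Poisson tensor. But this contraction is a non-zero constant times $\langle a, b \rangle \langle a', b' \rangle$, which has a pole of order at least two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
At a point outside $P^\circ$, at least two of the maps $\mu_i^N$ are irregular. These maps are dominant by Proposition \ref{prop:regular}, so $P \setminus P^\circ$ has codimension at least two by Lemma \ref{lem:hartogs}. Since $P$ is normal and affine,
\[
P = \operatorname{Spec} \C[P^\circ] = W_N \times T^*(H^3/H).
\]

A product has at most one unit, so it remains to check that $U_N$ is a unit for $W_N$. The composite $W_N \circ (U_N \times \id)$ is $\mu_1^{-1}(\cS) \subset W_N$, and $N \times \mu_1^{-1}(\cS) \to W_N$ is smooth. Hence $\mu_1^{-1}(\cS)$ is normal, and its intersection with $W_N^\circ$ has a complement of codimension at least two. This intersection is $(N^2 \times \cS)/J$, which is the open subset of $T^*N$ where the moment maps are regular. Taking global functions gives $\mu_1^{-1}(\cS) = T^*N$.
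\end{proof}

\section{The classification of TQFTs}\label{sec:tqft}

We have now determined the cap and the pair of pants in both settings. To finish, we must find the cups that are compatible with them.

Let $G = A \rtimes H$ be compact, with $P = \T(\Pi_2)$ and $U = \T(H)$. For morphisms $L, L' : 1 \to G$ in $\SHam$, write $L \star L' = P \circ (L \times L')$.

\begin{Lem}\label{lem:invertible}
If $L \star L' = U$, then $L = \theta_c \circ \T(H'')$ for some closed complement $H''$ of $A$ and some $G$-fixed $c \in \h^*$.
\end{Lem}

\begin{proof}
Let $\lambda$ and $\lambda'$ be the moment maps of $L$ and $L'$. The group $G_1 \times G_2$ acts transitively on $G^3/\Pi_2$, with stabilizer $\{(a, a^{-1}) : a \in A\}$. Hence
\[
L \star L' = \{(l, l') : \lambda^A(l) = \lambda'^A(l')\}/\{(a, a^{-1})\}.
\]
Here $A \subset G$ acts through $L$, with moment map $\lambda^A$. Now compare this space with $U = A \times \fa^*$. We see that $\lambda^A$ and $\lambda'^A$ are surjective, that each fibre of $\lambda^A$ is a single $A$-orbit, that every point of $L$ is smooth, and that $A$ acts freely on $L$. So $\lambda^A$ is a principal $A$-bundle, and in particular it is proper.

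Its zero fibre is $G/H''$ for some closed complement $H''$ of $A$. Since $A$ acts trivially on $\g^*$, the map $\lambda$ takes a constant value $c \in \h^*$ on this fibre, and $c$ is fixed by $G$. Apply Lemma \ref{lem:liouville} to $\lambda - c$, with $Q = A$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Existence is Proposition \ref{prop:exist}. Conversely, consider a TQFT with cup $\varepsilon$. By Theorem \ref{thm:compact}, it is isomorphic to one with $P = \T(\Pi_2)$ and $U = \T(H)$. Let $\varepsilon_0$ be the cup of $\cZ_{A,H,H,0}$. Both pairings $\varepsilon \circ P$ and $\varepsilon_0 \circ P$ are non-degenerate, so there are $L, L' : 1 \to G$ with
\[
\varepsilon = \varepsilon_0 \circ P \circ (L \times \id), \qquad \varepsilon_0 = \varepsilon \circ P \circ (L' \times \id).
\]
Substituting the first equation into the second, and using associativity and non-degeneracy, gives $L \star L' = U$. By Lemma \ref{lem:invertible}, $L = \theta_c \circ \T(H'')$. The pairing $\varepsilon_0 \circ P$ comes from the graph of the automorphism $ah \mapsto a^{-1}h$. Hence $\varepsilon$ is $\T(H')$ with its moment map translated by a $G$-fixed element of $\h^* = (\g/\fa)^*$, where $H'$ is the image of $H''$ under this automorphism. This proves Theorem \ref{thm:A}.

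If $G$ is connected and semisimple, then $A$ is finite, so $H = H' = G$ and $A$ is trivial. Moreover, $0$ is the only $G$-fixed element of $\g^*$, so $c = 0$ and no translation occurs. The cap and cup are then points and the pair of pants is $T^*(G^3/G)$. These are the generators of $\M_G$, which proves Theorem \ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\cZ$ be a geometric TQFT. By Theorem \ref{thm:complex}, its cap and product are those of $\W_N \times \M_H$ for some decomposition $G = N \times H$. The transposes of its cup and of its second pair of pants form another commutative product with unit. By the same theorem, the cup and the second pair of pants are those of $\W_{N'} \times \M_{H'}$ for some decomposition $G = N' \times H'$.

The pairing $\varepsilon \circ P$ is non-degenerate, so its first moment map $\mu_1$ is surjective onto $\g$. Suppose that a simple factor $G_0$ of $G$ lies in both $N$ and $H'$. The $\g_0$-component of the moment map of $\varepsilon$ is zero. By Lemma \ref{lem:casimir}, the $\g_0$-component of $\mu_1$ on $\varepsilon \circ P$ is then nilpotent, which contradicts surjectivity. Hence $N \subset N'$. The same argument applied to the copairing gives $N' \subset N$. Thus $N = N'$ and $H = H'$, so $\cZ$ and $\W_N \times \M_H$ agree on the generators of $\Cob$, and hence on every cobordism.
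\end{proof}

\end{document}
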